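\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{TIME TRANSLATION AND BOUNDED TIME INVERSE SCATTERING FOR THE SEMILINEAR DIRAC EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Yi's theorem that the time $T$ solution map of a semilinear Dirac equation determines the third derivative $\partial_z^3F(x,z)$ of the nonlinearity on the range of the admissible data. The proof shows that $\partial_z^2F(x,z)$ is already determined. Thus $F$ is determined on this range once $\partial_zF(x,0)$ is known, and that hypothesis cannot be dropped. We use invariance under time translation to see that the difference of two nonlinearities with the same solution map is an infinitesimal symmetry of that map. Testing this symmetry on one linear wave packet forces the difference to be linear in $z$. No wave collisions or microlocal analysis are needed.
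\end{abstract}

\section{Introduction}

Nonlinear versions of Dirac's equation \cite{Dir} describe spinor fields that interact with themselves. The best known is the Soler model \cite{Sol}, with nonlinearity $\langle\beta u,u\rangle u$. Yi \cite{Yi} studied the recovery of a general interaction $F$ in the Cauchy problem
\begin{equation}\label{eq:dirac}
\begin{cases}
i\partial_tu+i\alpha\cdot\nabla u-\beta u=F(x,u)\quad\text{on }(0,T)\times\R^3,\\
u(0)=\phi .
\end{cases}
\end{equation}
We keep the setting of that paper:
\begin{enumerate}
\item The unknown $u(t,x)$ takes values in $\CC^4$, which carries the Euclidean norm.
\item $\alpha_1,\alpha_2,\alpha_3,\beta$ are the standard $4\times4$ Dirac matrices. All we use is that the $\alpha_k$ are Hermitian and satisfy
\begin{equation}\label{eq:clifford}
\alpha_k\alpha_l+\alpha_l\alpha_k=2\delta_{kl}I .
\end{equation}
\item $F\in C^\infty(\R^3\times\CC^4;\CC^4)$ vanishes at $z=0$, and each of its derivatives is bounded, uniformly in $x$, for $z$ in a bounded set. Derivatives in $z$ are real derivatives on $\CC^4\cong\R^8$, so $\partial_zF(x,z)$ need only be real linear.
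\end{enumerate}

The inverse problem is to identify $F$ from the pairs $(u(0),u(T))$. Its formulation rests on the standard theory of the forward problem, which is the only result we import.

\begin{theorem}\label{thm:forward}
(\cite{Rau} Theorem 6.3.1, Section 6.4 and Theorem 6.5.2) Let $s>3/2$.
\begin{enumerate}
\item[(a)] For each $\phi\in H^s(\R^3)$, problem \eqref{eq:dirac} has a unique maximal solution $u\in C([0,T^*);H^s)$. The lifespan $T^*$ has a positive lower bound on bounded sets of data.
\item[(b)] If $T^*<\infty$, then $u$ is unbounded on $[0,T^*)\times\R^3$.
\item[(c)] If $T<T^*$, then the map from data to solutions is defined and smooth from a neighborhood of $\phi$ in $H^s$ to $C([0,T];H^s)$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $s>3/2$ and $\delta,T>0$, and let $H^s_\delta$ be the open ball $\{\|\phi\|_{H^s}<\delta\}$. If every $\phi\in H^s_\delta$ has a solution $u\in C([0,T];H^s)$, we call $S:H^s_\delta\to H^s$, $S(\phi)=u(T)$, the time $T$ solution map. We also put
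\[
M=\sup\{\|\phi\|_{L^\infty}:\phi\in H^s_\delta\cap C^\infty(\R^3)\},\qquad
B_M=\{z\in\CC^4:|z|\le M\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $F_1,F_2$ be nonlinearities as above whose time $T$ solution maps $S_1,S_2$ are defined and equal on $H^s_\delta$. Then
\[
\partial_z^kF_1=\partial_z^kF_2\quad\text{on }\R^3\times B_M\quad\text{for every }k\ge2 .
\]
If also $\partial_zF_1(x,0)=\partial_zF_2(x,0)$ for all $x$, then $F_1=F_2$ on $\R^3\times B_M$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The main theorem of \cite{Yi} (Theorem 1.2 there) is the case $k=3$, together with the conclusion $F_1=F_2$ when both the first and the second derivatives agree at $z=0$. Theorem \ref{thm:main} contains it and removes the hypothesis on second derivatives.
\item The hypothesis on first derivatives cannot be removed. Suppose $F_1(x,e^{i\theta}z)=e^{i\theta}F_1(x,z)$ for real $\theta$, as in the Soler model, and let $F_2=F_1+(2\pi/T)z$. If $u$ solves \eqref{eq:dirac} for $F_1$, then $e^{-2\pi it/T}u$ solves it for $F_2$. Hence $S_1=S_2$.
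\item As in \cite{Yi}, $F$ is independent of $t$. Our argument depends on this. It proves uniqueness by comparing two nonlinearities and does not give a reconstruction formula.
\end{enumerate}
\end{remark}

The closest earlier work is \cite{Yi}, which contains the only previous proof we know of. It follows the method of higher order linearization of Kurylev, Lassas and Uhlmann \cite{KLU}. Three conormal waves are made to collide, the symbol of the outgoing wave is computed with paired Lagrangian distributions, and the collision point is then sent to $t=0$. For nonlinearities in wave equations see, among others, \cite{SUW,SS,CLZ}. Sasaki \cite{Sas} recovers Taylor coefficients of a one-dimensional Dirac nonlinearity from the scattering operator, and \cite{CCPZ} treats the time $T$ map of a linear Schr\"odinger equation.

Three obstacles are singled out in \cite{Yi}. They enter our proof as follows.
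\begin{itemize}
\item \textbf{Polarization.} A wave moving in direction $\omega$ has its amplitude in an eigenspace $E_\omega$ of $\alpha\cdot\omega$. This restriction is our source of information: we show that $\partial_z(F_1-F_2)$ preserves every $E_\omega$.
\item \textbf{Unknown transport.} The amplitude obeys an ODE whose coefficients involve $F$. We only ask whether the amplitude is zero, and this does not depend on the coefficients.
\item \textbf{General nonlinearity.} No structure of $F$ is needed, because any smooth map of a ball whose derivative preserves all the $E_\omega$ is affine.
\end{itemize}

The main idea is that the flow of an autonomous equation preserves the vector field that generates it. If two equations share the time $T$ map $S$, then $S$ preserves both vector fields, and so it preserves their difference $G=-i(F_1-F_2)$. The Dirac operator has cancelled in $G$, which therefore acts pointwise. Now perturb $\phi$ by a wave packet near $x_0$ with polarization $\zeta\in E_\omega$. The packet arrives near $x_0+T\omega$. If $\partial_zG\,\zeta$ had a component in $E_{-\omega}$, that component would arrive near $x_0-T\omega$, where a pointwise function of the first packet cannot produce it.

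Several ingredients are borrowed. From \cite{Yi} we take the idea of linearizing at a nonzero solution and extracting information at $t=0$, where that solution is known. The invertibility of transport along a ray and the transversality of the spaces $E_\omega$ are also used there. The invariance of a vector field under its flow is a textbook fact, and the wave packets are those of Lax \cite{Lax}. The final algebraic step is a variant of the classical fact that quaternion-differentiable functions are affine; see \cite{Sud}.

Section \ref{sec:asymptotic} derives the symmetry and linearizes it. Section \ref{sec:packets} constructs the wave packets, and Section \ref{sec:separation} inserts them into the linearized symmetry. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

\section{Asymptotic analysis}\label{sec:asymptotic}

Assume from now on that $S_1=S_2=S$. Set
\[
D=\partial_t+\alpha\cdot\nabla,\qquad N_j(x,z)=-i\big(\beta z+F_j(x,z)\big),\qquad G=N_1-N_2 .
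\]
We usually suppress the argument $x$ and write a prime for $\partial_z$. The two equations then read $Du=N_j(u)$.

Let $\phi\in H^s_\delta\cap C_c^\infty$. Its solution for either equation is bounded on $[0,T]\times\R^3$ by Sobolev embedding. By Theorem \ref{thm:forward}(a),(b), it therefore lies in $C([0,T];H^m)$ for every $m$. By the equation, so do all its time derivatives.

Solutions of linear systems will be taken in $C([0,T];H^1)\cap C^1([0,T];L^2)$. For $W$ in this class we have $\frac{d}{dt}\|W\|_{L^2}^2=2\operatorname{Re}\langle DW,W\rangle_{L^2}$, since the $\alpha_k$ are Hermitian. If $V(t,x)$ is a bounded continuous family of real linear maps, Gr\"onwall's inequality then gives
\begin{equation}\label{eq:energy}
\sup_{0\le t\le T}\|W(t)\|_{L^2}\le e^{T\|V\|_{L^\infty}}\Big(\|W(0)\|_{L^2}+\int_0^T\|(D-V)W\|_{L^2}\,dt\Big).
\end{equation}
In particular, solutions of $DW=VW$ are determined by their initial values.

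\begin{lemma}\label{lem:symmetry}
For every $\phi\in H^s_\delta\cap C_c^\infty$, the Fr\'echet derivative $dS(\phi)$ satisfies
\[
dS(\phi)\,G(\phi)=G(S(\phi)).
\]
\end{lemma}

\begin{proof}
Let $Du_j=N_j(u_j)$ and $u_j(0)=\phi$. Differentiating with respect to the data shows that $dS_j(\phi)$ sends $w(0)$ to $w(T)$ whenever $Dw=N_j'(u_j)w$ and $w(0)\in H^s$. Since $N_j$ is independent of $t$, one such solution is $w=\partial_tu_j=N_j(u_j)-\alpha\cdot\nabla u_j$. Hence
\[
dS(\phi)\big(N_j(\phi)-\alpha\cdot\nabla\phi\big)=N_j(S(\phi))-\alpha\cdot\nabla S(\phi),\qquad j=1,2 .
\]
Subtract the second identity from the first.
\end{proof}

From here on only the first equation is needed. Fix $\phi\in H^s_\delta\cap C_c^\infty$, write $U(\psi)$ for the solution of $DU=N_1(U)$ with initial value $\psi$, and put
\[
u=U(\phi),\qquad v=\partial_\rho U(\phi+\rho G(\phi))\big|_{\rho=0}.
\]
Here $G(\phi)\in C_c^\infty$, because $G(x,0)=0$. Theorem \ref{thm:forward}(c), applied with every large Sobolev exponent, and the equation $Dv=N_1'(u)v$ show that $v$ is smooth and bounded on $[0,T]\times\R^3$. The same then holds for the real linear maps
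\[
A=N_1'(u),\qquad K=N_1''(u)(v,\cdot\,).
\]

\begin{proposition}\label{prop:linearized}
For every $h\in C_c^\infty(\R^3;\CC^4)$, the system
\begin{equation}\label{eq:system}
\begin{cases}
Dw=Aw,& w(0)=h,\\
Dy=Kw+Ay,& y(0)=G'(\phi)h
\end{cases}
\end{equation}
has a solution, and this solution satisfies
\begin{equation}\label{eq:final}
y(T)=G'(u(T))\,w(T).
\end{equation}
\end{proposition}

\begin{proof}
For small real $\epsilon,\rho$, let $\phi_\epsilon=\phi+\epsilon h$ and $u_{\epsilon,\rho}=U(\phi_\epsilon+\rho G(\phi_\epsilon))$. This family is smooth in $(\epsilon,\rho)$ by Theorem \ref{thm:forward}(c). Let $w=\partial_\epsilon u_{\epsilon,\rho}$ and $y=\partial_\epsilon\partial_\rho u_{\epsilon,\rho}$, both evaluated at $\epsilon=\rho=0$. Differentiating the equation and the initial value of $u_{\epsilon,\rho}$ gives \eqref{eq:system}. Lemma \ref{lem:symmetry}, applied to $\phi_\epsilon$, says that
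\[
\partial_\rho u_{\epsilon,\rho}(T)\big|_{\rho=0}=G(u_{\epsilon,0}(T)).
\]
The derivative of this identity at $\epsilon=0$ is \eqref{eq:final}.
\end{proof}

\section{Wave packets for the linearized system}\label{sec:packets}

For a unit vector $\omega\in\R^3$, define
\[
\Pi_\pm=\tfrac12(I\pm\alpha\cdot\omega),\qquad E_\omega=\{\zeta\in\CC^4:(\alpha\cdot\omega)\zeta=\zeta\}=\ker\Pi_- .
\]
By \eqref{eq:clifford}, the $\Pi_\pm$ are complementary projections, so $\CC^4=E_\omega\oplus E_{-\omega}$. The same relations give $\alpha_k\Pi_\pm=\Pi_\mp\alpha_k\pm\omega_kI$, and hence
\begin{equation}\label{eq:projection}
\Pi_\pm\alpha_k\Pi_\pm=\pm\omega_k\Pi_\pm .
\end{equation}

Let $\alpha_k$ and $\Pi_\pm$ act on $\CC^4\times\CC^4$ factor by factor. The equations in \eqref{eq:system} become $PW=0$, where
\[
W=(w,y),\qquad P=D-V,\qquad V=\begin{pmatrix}A&0\\K&A\end{pmatrix}.
\]
Note that $V$ does not depend on $h$. Given $a\in C_c^\infty(\R^3;\CC^4\times\CC^4)$, define amplitudes $a_\pm$ on $[0,T]\times\R^3$ by
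\begin{equation}\label{eq:transport}
(\partial_t\pm\omega\cdot\nabla)a_\pm=\Pi_\pm Va_\pm,\qquad a_\pm(0)=\Pi_\pm a .
\end{equation}
These are homogeneous linear ODEs along the lines $t\mapsto(t,x\pm t\omega)$. So $a_\pm$ is smooth, and $a_\pm(t)$ is supported in $\operatorname{supp}a\pm t\omega$. Also $\Pi_\mp a_\pm=0$, since this quantity vanishes at $t=0$ and is constant along the lines.

\begin{lemma}\label{lem:packets}
If $PW_\lambda=0$ and $W_\lambda(0)=\cos(\lambda\,\omega\cdot x)\,a$, then, as $\lambda\to\infty$,
\[
W_\lambda(T)=\sum_\pm\cos\big(\lambda(T\mp\omega\cdot x)\big)\,a_\pm(T)+O(\lambda^{-1})\quad\text{in }L^2(\R^3).
\]
\end{lemma}

\begin{proof}
Put $\theta_\pm=t\mp\omega\cdot x$ and $r_\pm=Pa_\pm$. By \eqref{eq:projection} and \eqref{eq:transport} we have $\Pi_\pm r_\pm=0$, that is, $\Pi_\mp r_\pm=r_\pm$. For a smooth real function $f$ and a smooth vector function $b$, the product rule gives
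\[
P\big(f(\theta_\pm)b\big)=f(\theta_\pm)Pb+2f'(\theta_\pm)\Pi_\mp b .
\]
Therefore
\[
Z_\pm=\cos(\lambda\theta_\pm)a_\pm-\frac{\sin(\lambda\theta_\pm)}{2\lambda}\,r_\pm
\quad\text{satisfies}\quad
PZ_\pm=-\frac{\sin(\lambda\theta_\pm)}{2\lambda}\,Pr_\pm .
\]
The functions $r_\pm$ and $Pr_\pm$ are smooth, compactly supported in $[0,T]\times\R^3$, and independent of $\lambda$. So for $W=W_\lambda-Z_+-Z_-$ the right side of \eqref{eq:energy} is $O(\lambda^{-1})$, and the lemma follows.
\end{proof}

\section{Separation of the packets at the final time}\label{sec:separation}

\begin{lemma}\label{lem:invariant}
For all $x_0\in\R^3$, $|z|<M$ and unit vectors $\omega$, we have $G'(x_0,z)E_\omega\subset E_\omega$.
\end{lemma}

\begin{proof}
We first find $\phi\in H^s_\delta\cap C_c^\infty$ with $\phi(x_0)=z$. The set of $\psi\in H^s_\delta$ with $\|\psi\|_{L^\infty}>|z|$ is nonempty and open in $H^s$, so it contains some $\psi\in C_c^\infty$. After a translation, $|\psi(x_0)|>|z|$. Multiplying $\psi$ by a suitable constant unitary matrix and a number in $[0,1)$ gives $\phi$.

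Let $\zeta\in E_\omega$. Choose a real $\chi\in C_c^\infty(\{|x-x_0|<T\})$ with $\chi(x_0)=1$, and let $(w_\lambda,y_\lambda)$ solve \eqref{eq:system} with $h=\cos(\lambda\,\omega\cdot x)\chi\zeta$. Lemma \ref{lem:packets} applies with
\[
a=\big(\chi\zeta,\ \chi G'(\phi)\zeta\big).
\]
Write $a_-=(b,c)$. The first row of \eqref{eq:transport} is $(\partial_t-\omega\cdot\nabla)b=\Pi_-Ab$, with $b(0)=\chi\Pi_-\zeta=0$. Thus $b=0$.

The amplitude $a_+(T)$ is supported in the open ball of radius $T$ about $x_0+T\omega$. It therefore vanishes on the open ball $\Omega$ of radius $T$ about $x_0-T\omega$. So, in $L^2(\Omega)$,
\[
w_\lambda(T)=O(\lambda^{-1}),\qquad
y_\lambda(T)=\cos\big(\lambda(T+\omega\cdot x)\big)\,c(T)+O(\lambda^{-1}).
\]
By \eqref{eq:final}, $|y_\lambda(T,x)|\le C|w_\lambda(T,x)|$ with $C$ independent of $x$ and $\lambda$. Hence $y_\lambda(T)\to0$ in $L^2(\Omega)$, and the Riemann--Lebesgue lemma yields
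\[
\frac12\int_\Omega|c(T,x)|^2\,dx=\lim_{\lambda\to\infty}\int_\Omega\cos^2\big(\lambda(T+\omega\cdot x)\big)\,|c(T,x)|^2\,dx=0 .
\]
In particular $a_-(T,x_0-T\omega)=0$. Solving the ODE \eqref{eq:transport} backward along $t\mapsto(t,x_0-t\omega)$, we get $a_-(0,x_0)=0$. The second component of this equality is $\Pi_-G'(x_0,z)\zeta=0$, as required.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

What remains is linear algebra. Let $e_1,e_2$ be the first two coordinate vectors of $\R^3$.

\begin{lemma}\label{lem:algebra}
Let $Q:\CC^4\times\CC^4\to\CC^4$ be symmetric and real bilinear. If $Q(E_\omega,\CC^4)\subset E_\omega$ for $\omega=\pm e_1,\pm e_2$, then $Q=0$.
\end{lemma}

\begin{proof}
Take $\zeta\in E_{\pm e_1}$ and $\eta\in E_{\pm e_2}$, with any choice of the two signs. The vector $q=Q(\zeta,\eta)=Q(\eta,\zeta)$ satisfies $\alpha_1q=\pm q$ and $\alpha_2q=\pm q$. Hence $0=(\alpha_1\alpha_2+\alpha_2\alpha_1)q=\pm2q$. Since $\CC^4=E_{e_k}\oplus E_{-e_k}$ for $k=1,2$, bilinearity gives $Q=0$.
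\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x\in\R^3$. For $\zeta\in E_\omega$, Lemma \ref{lem:invariant} says that $z\mapsto G'(x,z)\zeta$ maps the ball $|z|<M$ into the subspace $E_\omega$. Its derivative $G''(x,z)(\zeta,\eta)$ in any direction $\eta$ then lies in $E_\omega$ too. By Lemma \ref{lem:algebra}, $G''(x,z)=0$ for $|z|<M$.

By differentiation and continuity, $\partial_z^kG=0$ on $\R^3\times B_M$ for all $k\ge2$. Since $G=-i(F_1-F_2)$, this is the first assertion. As $F_j(x,0)=0$, Taylor's formula now gives
\[
F_1(x,z)-F_2(x,z)=\big(\partial_zF_1(x,0)-\partial_zF_2(x,0)\big)z\quad\text{on }\R^3\times B_M ,
\]
which proves the second.
\end{proof}

\end{document}
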